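# INTERACTIONS AND LOCALIZATION: TWO PARTICLES BEYOND THE QUADRATIC LAW

Claude

*Autonomous unpublished manuscript*

*We prove that two particles with a strong interaction of radius one, in a chain with weak uncorrelated disorder, have a localization length $l_c\sim l_1^3$ in a window of energies. Here $l_1$ is the one-particle length. The prefactor is found exactly, and the pair covers this distance ballistically. An arbitrarily weak interaction of suitable shape also gives an exponent above two. In a binary alloy, a pair confined by hard walls is delocalized already in dimension one.*

## I. INTRODUCTION

How far can two interacting particles (TIP) travel in a random potential that localizes each of them on a length $l_1$? For a chain with unit hopping and on-site interaction $U$, Shepelyansky [1,2] obtained the estimate

$$l_c\sim U^2l_1^2/32, \tag{1}$$

which Imry supported by a scaling argument [3]. For an interaction of finite radius $R<l_1$, it was argued in Sec. IV of [2] that the enhancement saturates, so that $l_c\lesssim l_1^2$ at any strength. Delocalization of pairs was predicted for dimension $d>2$.

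Other work has stayed within this limit. A pair confined to a well, or "bag", was found to have a length of order $l_1$ times the number of its internal states [4,5]. Numerical studies of short range interactions give an exponent close to two [6,7], while other analyses find slower growth [5,8–10]. The published rigorous results [11] prove localization and give no enhancement. We know of no published exponent larger than two for two particles in a weak uncorrelated potential.

Here we show that this limit can be exceeded. Let the particles interact with the same energy $U$ on one site and on neighboring sites, and not at larger distances. Assume $|U|\ge5$, and let the site energies take at least four values. Then, in a window of total energies of width $\sim l_1^{-1/2}$,

$$l_c\asymp\min\,(U^2l_1^2,\; l_1^3). \tag{2}$$

The sign $\asymp$ means upper and lower bounds with constants independent of $U$ and $l_1$. The cubic law holds for $|U|\gtrsim l_1^{1/2}$, including the bag limit $|U|=\infty$.

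Section II derives an exact asymptotic formula containing (2). Section III proves that a wave packet propagates over this length. Section IV shows that for binary disorder the pair in a bag spreads without bound. Section V exceeds the quadratic law with an arbitrarily weak interaction. No random phase assumption is made.

The mechanism differs from the diffusive one behind (1). A bound pair passing an impurity meets it in three consecutive configurations, and the reflected waves cancel in the first and second orders. Related cancellations are known for one particle in a specially correlated potential, where the lowest order of backscattering can vanish [12] and extended states can appear [13,14]. Here the site energies are independent, and the interaction itself produces the correlations.

## II. TIP LOCALIZATION

Consider two bosons, or two electrons in a singlet state, with

$$H=h_1+h_2+U(|x_1-x_2|),\qquad (h\psi)_x=\psi_{x+1}+\psi_{x-1}+\lambda v_x\psi_x. \tag{3}$$

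The $v_x$ are independent, identically distributed and bounded, with mean 0, variance 1 and third moment $m_3$. We put $l_1=8/\lambda^2$, the usual weak disorder value near the band center. The center of mass is $X=(x_1+x_2)/2$, and $\mathbb E$ denotes the disorder average.

Call a configuration *inner* if $|x_1-x_2|\le1$ and *outer* otherwise. Let $H_{\rm out}$ be the restriction of $H$ to outer configurations. We assume that $U$ is bounded, that $U(0)=U(1)=E_0$, and that at $\lambda=0$ the spectrum of $H_{\rm out}$ lies at a distance $\Delta>0$ from $E_0$. Define

$$g_x=(-1)^x\langle x-1,x+1|(H_{\rm out}-E_0)^{-1}|-1,1\rangle_{\lambda=0},\qquad \bar g=\sum_xg_x .$$

The bag, in which outer configurations are forbidden, is included as $\Delta=\infty$, $g_x=0$.

Write the total energy as $z=E_0+2\lambda e$. Both $U$ and $e$ may depend on $\lambda$, subject to

$$\Delta\ge\lambda^a,\qquad \lambda^a\le|e|\le C, \tag{4}$$

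where $a>0$ is a small absolute constant. Put $\epsilon=\lambda^2/\Delta+\lambda^3$.

We call a solution of $H\Psi=z\Psi$ *slow* if $|\Psi|\le {\rm const}\cdot\exp[\sqrt\lambda\,(|x_1|+|x_2|)/2]$. This class contains all eigenfunctions. We will see that slow solutions form a two-dimensional space and are propagated along $X$ by $2\times2$ matrices. The Lyapunov exponent of these matrices is $1/l_c$.

**The main result** is that, uniformly under (4) as $\lambda\to0$,

$$1/l_c=\gamma+O(\lambda^{1/2}\epsilon^2), \tag{5}$$

where

$$\gamma=\lambda^4\sum_{x\ge1}g_x^2+\frac1{16}{\rm Var}\Big\{2\lambda^2\Big[g_0v^2+\Big(\frac{g_0}e-e\bar g\Big)v\Big]-\lambda^3\Big[v^3-3ev^2+\Big(2e^2-3+\frac{m_3}e\Big)v\Big]\Big\}. \tag{6}$$

In the proof, $K$ stands for $\lambda^{-Ca}$ with an absolute $C$ that may change from line to line. We choose $a$ so small that every such factor is below $\lambda^{-1/10}$. For a stationary sequence of functions of the potential, $F_x=\mathcal O(\alpha)$ means two things:

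- $|F_x|\le K\alpha$;
- changing the potential outside $[x-m,x+m]$ changes $F_x$ by at most $K\exp(-m/K)$.

### Reduction to $2\times2$ matrices

Denote the amplitudes of the normalized states $|x,x\rangle$, $|x-1,x\rangle$ and $|x-1,x+1\rangle$ by $(-1)^xp_x$, $(-1)^{x-1}q_x$ and $(-1)^xs_x$. Put

$$w_x=\lambda(v_x-e),\qquad \beta_x=\sqrt2\,w_x,\qquad \tilde p=p+s/\sqrt2 .$$

The hopping into a doubly occupied site is $\sqrt2$. The Schrödinger equation on inner configurations therefore reads

$$q_{x+1}=q_x-\beta_xp_x,\qquad \tilde p_{x+1}=\tilde p_x+\tfrac12(\beta_x+\beta_{x+1})\,q_{x+1}. \tag{7}$$

The inner states act on $|x-1,x+1\rangle$ through the source $(-1)^x(q_{x+1}-q_x)$, which is small by (7). Solving the outer equations gives

$$\tilde p=(1+\mathcal Gw)p,\qquad \mathcal G_{xy}=(-1)^{x+y}\langle x-1,x+1|(H_{\rm out}-z)^{-1}|y-1,y+1\rangle .$$

Here we use the Combes–Thomas estimate [15]. Since $z$ is at least $\Delta/2$ away from the spectrum, the resolvent kernel is bounded by $C\Delta^{-1}\exp(-\kappa_0\,{\rm dist})$, with $\kappa_0=c\min(1,\Delta)$. This justifies inverting $H_{\rm out}-z$ on slow functions.

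In the norms $\|f\|_\kappa=\sup_x \exp(-\kappa|x|)|f_x|$ with $\kappa\le\kappa_0/4$, the same estimate and the resolvent identity give

$$\|\mathcal G\|\le K/\Delta,\qquad \|\mathcal G-g*\|\le K\lambda/\Delta^2,$$

where $g*$ is convolution with $g$. They also show that the influence of $v_y$ on $\mathcal G_{xx'}$ is at most $K\exp[-\kappa_0(|x-y|+|x'-y|)/2]$.

Introduce $P_x=\tilde p_x-\beta_xq_x/2$ and $Y_x=(q_x,P_x)$. Then (7) is exactly

$$Y_{x+1}=\begin{pmatrix}1-\beta_x^2/2&-\beta_x\\ \beta_x-\beta_x^3/4&1-\beta_x^2/2\end{pmatrix}Y_x+n_x\begin{pmatrix}1\\ \beta_x/2\end{pmatrix},\qquad n=\sqrt2\,w\mathcal Gw(1+\mathcal Gw)^{-1}\tilde p. \tag{8}$$

The matrix in (8) is the leapfrog step for a harmonic oscillator. It differs from a rotation by $\beta_x$ only in the third order, which is the origin of the cubic law.

Equation (8) has the form $Y_{x+1}-Y_x=(\mathcal KY)_x$ with $\|\mathcal K\|\le C\lambda$. Summation from the origin has norm at most $C/\kappa$. The summed equation is thus a contraction for all $\sqrt\lambda\le\kappa\le\kappa_0/4$, and each $Y_0$ determines exactly one slow solution. Any site can serve as the origin, so $Y_{x+1}=M_xY_x$ with stationary matrices $M_x=1+O(\lambda)$.

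These matrices depend only weakly on distant sites. Let a second potential agree with the first on $[-m,m]$, and let $Y'$ be its slow solution with $Y'_0=Y_0$ of unit length. For $\kappa=\kappa_0/4$, the contraction gives

$$\|Y-Y'\|_\kappa\le K\|(\mathcal K-\mathcal K')Y'\|_\kappa\le K\exp(-m/K).$$

The last step holds because $Y'$ grows at a rate at most $\sqrt\lambda\ll\kappa$, while $\mathcal K-\mathcal K'$ is exponentially small on $[-m/2,m/2]$.

The outer amplitudes with center of mass near $x$ and separation $r$ are at most $K\lambda\exp(-c\kappa_0r)|Y_x|$. Now take two slow solutions and the Wronskian $(\Psi,[H,1_{X\ge x}]\Psi')$, where $(\cdot,\cdot)$ is the bilinear product. It does not depend on $x$, and it equals $\pm\sqrt2\,[1+O(K\lambda)]\det(Y_x,Y'_x)$. Hence, for all $L$,

$$\det(M_{L-1}\cdots M_0)=1+O(K\lambda). \tag{9}$$

So far $e$ could be any bounded complex number. Now take it real and put $\zeta=q+iP$ for a real solution. In $n_x$ we may replace $\mathcal G$ by $g*$, drop the factor $(1+\mathcal Gw)^{-1}$, and replace $\tilde p_y$ by $P_x$. Each step changes $M_x$ by $\mathcal O(\lambda\epsilon)$. We obtain

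$$\zeta_{x+1}=A_x\zeta_x+B_x\bar\zeta_x,\qquad A_x=\exp(i\beta_x)+\mathcal O(\epsilon),\qquad B_x=\frac{i\Phi_x}{2\sqrt2}+\mathcal O(\lambda\epsilon),$$

$$\Phi_x=2w_x(g*w)_x-w_x^3 .$$

To remove the mean of $B_x$, substitute $\zeta\to\zeta+b\bar\zeta$ with the real constant $b=-\mathbb E\Phi/(8\,\mathbb Ew)$. By (4), $|b|\le K\epsilon/\lambda\le K\lambda$. The substitution preserves the form of $A_x$ and adds $2ib\beta_x+\mathcal O(\lambda\epsilon)$ to $B_x$. In the new variable,

$$r_x\equiv\frac{B_x}{A_x}=\frac{i\tilde\Phi_x}{2\sqrt2}+\mathcal O(\lambda\epsilon),\qquad \tilde\Phi_x=\Phi_x-\frac{\mathbb E\Phi}{\mathbb Ew}\,w_x,\qquad \mathbb E\tilde\Phi=0. \tag{10}$$

### Growth of the product

We combine the phase formalism of [16] with Gordin's martingale decomposition [17]. Fix a nonrandom $\zeta_0$ and put $u_x=\bar\zeta_x/\zeta_x$ and $t_x=\exp(-2i\beta_x)$. The exact relations

$$\zeta_{x+1}=A_x\zeta_x(1+r_xu_x),\qquad u_{x+1}=\frac{\bar A_x}{A_x}\,\frac{u_x+\bar r_x}{1+r_xu_x},\qquad \det M_x=|A_x|^2(1-|r_x|^2)$$

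give

$$\ln\Big|\frac{\zeta_{x+1}}{\zeta_x}\Big|=\tfrac12\ln\det M_x+\tfrac12|r_x|^2+{\rm Re}\big(r_xu_x-\tfrac12r_x^2u_x^2\big)+O(K\epsilon^3), \tag{11}$$

$$u_{x+1}=t_x(u_x+\bar r_x)+\mathcal O(\epsilon)u_x+\mathcal O(\epsilon)u_x^2+O(K\epsilon^2). \tag{12}$$

Choose $m$ of the size $K$ so large that the coefficients at $x$ depend, up to $O(\lambda^{50})$, only on the potential in $[x-m,x+m]$. Let $\mathbb E_x$ be the expectation conditional on all $v_y$ with $y<x+m$.

One step of the recursion for $u$ expands distances by at most $1+K\epsilon$. The influence of the sites $y\ge x+m$ on $u_x$ is therefore at most $\sum_kK\exp[-(m+k)/K](1+K\epsilon)^k$, which is also $O(\lambda^{50})$ after enlarging $m$. These errors are far below $\epsilon^3$ per step and are omitted.

For such a local sequence $F_x=\mathcal O(\alpha)$ and $j=1,2$, define

$$G_x=-\sum_{k\ge0}\mathbb E_x\big[F_{x+k}(t_x\cdots t_{x+k-1})^j\big],\qquad D_x=F_x-t_x^jG_{x+1}+G_x .$$

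Then $\mathbb E_xD_x=0$. By independence, the terms with $k\ge2m$ form a geometric series with ratio $\mathbb Et^j$. This ratio has modulus below one, and $|1-\mathbb Et^j|\ge c\lambda|e|$. The first term of that series is $\mathbb EF+O(K\lambda\alpha)$. Thus $G_x$ is local and

$$|G_x|\le K\alpha+K|\mathbb EF|/\lambda. \tag{13}$$

The definition of $D_x$ gives the identity

$$F_xu_x^j=D_xu_x^j+\big(G_{x+1}u_{x+1}^j-G_xu_x^j\big)+G_{x+1}\big(t_x^ju_x^j-u_{x+1}^j\big). \tag{14}$$

The first term is a martingale difference and the second telescopes. The third is at most $K\epsilon|G_{x+1}|$ by (12). Doob's inequality yields

$$\Big\|\max_{y\le L}\Big|\sum_{x<y}F_xu_x^j\Big|\,\Big\|_2\le\frac{K\alpha}{\lambda}\,(\sqrt L+\epsilon L), \tag{15}$$

where $\|\cdot\|_2$ is the root mean square over disorder. For $j=0$ and $\mathbb EF=0$, the same construction gives the bound $K\alpha\sqrt L$.

Now apply (14) to $F=r$, $j=1$. By (10) and (13), both $G$ and $D$ are $\mathcal O(\epsilon)$. By (12), the last term of (14) equals

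$$-t_xG_{x+1}\bar r_x+\mathcal O(\epsilon^2)u_x+\mathcal O(\epsilon^2)u_x^2+O(K\epsilon^3).$$

Insert this into (11). All terms $\mathcal O(\epsilon^2)u_x^j$ with $j=1,2$ are controlled by (15). The second order term without $u_x$ is

$$\tfrac12|r_x|^2-{\rm Re}(t_xG_{x+1}\bar r_x)=\tfrac12|D_x-G_x|^2-\tfrac12|G_{x+1}|^2 .$$

Its mean is $\frac12\mathbb E|D|^2$, by stationarity and $\mathbb E_xD_x=0$. Its fluctuations are controlled by the case $j=0$.

To evaluate this mean, write

$$D_x=\sum_{k\ge0}(\mathbb E_{x+1}-\mathbb E_x)\big[r_{x+k}\,t_x\cdots t_{x+k-1}\big].$$

The terms with $k>2m$ contain the factor $t_{x+m}-\mathbb Et=O(\lambda)$ and add up to $O(K\lambda\epsilon)$. In the other terms we may replace each $t$ by 1 and use (10), with the same accuracy. What remains is the martingale difference in the decomposition of $\sum_x i\tilde\Phi_x/(2\sqrt2)$. Therefore

$$\tfrac12\mathbb E|D|^2=\lim_{L\to\infty}\frac1{16L}{\rm Var}\sum_{x<L}\tilde\Phi_x+O(K\lambda\epsilon^2).$$

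Up to boundary terms and a constant, $\sum_x\tilde\Phi_x$ consists of two kinds of mutually orthogonal terms. These are the products $4\lambda^2g_{x-y}v_xv_y$ with $x<y$, and the polynomial in the braces of (6) evaluated at each $v_x$. So the limit equals $\gamma$.

Collecting the errors and using (9) and $\epsilon/\lambda\le K\lambda$, we find

$$\ln|Y_x|=\ln|Y_0|+\gamma x+\mathcal M_x+\mathcal R_x, \tag{16}$$

where $\mathcal M$ is a martingale and

$$\mathbb E\mathcal M_L^2\le(2\gamma+\lambda^{1/2}\epsilon^2)L,\qquad \big\|\max_{x\le L}|\mathcal R_x|\big\|_2\le\lambda^{1/2}(1+\epsilon^2L).$$

Applying (16) to two basis vectors and letting $L\to\infty$ proves (5).

### The interaction of radius one

Let $U(0)=U(1)=U$ and $U(r)=0$ for $r\ge2$. Then $\Delta=|U|-4$. At total momentum $\pi+\theta$, the outer problem is a free half-line with hopping $\tau=2|\sin(\theta/2)|$. Hence

$$\hat g(\theta)\equiv\sum_xg_x\exp(i\theta x)=-\frac{2}{U\big(1+\sqrt{1-4\tau^2/U^2}\,\big)} .$$

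For fixed $e\ne0$ and $|U|\ge5$, formula (6) gives $\gamma\le C(\lambda^4/U^2+\lambda^6)$.

If $v$ takes at least four values, the variance of a cubic polynomial in $v$ is at least a constant times the sum of the squares of its nonconstant coefficients. In (6) the coefficient of $v^3$ is $-\lambda^3$. That of $v^2$ is $2\lambda^2g_0+3e\lambda^3$, with $|g_0|\ge1/|U|$. This gives the matching lower bound and proves (2).

For uniformly distributed site energies and $|U|\gg l_1^{1/2}$, the result is

$$l_c\simeq\frac{l_1^3}{32\,\big(\frac{72}{35}+\frac{12}5e^2+4e^4\big)}. \tag{17}$$

For $1\ll|U|\ll l_1^{1/2}$ and $e=\pm1$, it is $l_c\simeq U^2l_1^2/(16\,{\rm Var}\,v^2)$. This has the form of (1), although the model and the mechanism are different.

## III. TIP PROPAGATION

A small Lyapunov exponent does not by itself imply motion, so we now treat the dynamics. Time averages are taken with the weight $(2/T)\exp(-2t/T)$. For a projector $\Pi$ and an initial state $\psi$, the averaged probability is

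$$\langle\Pi\rangle_T=\frac1{\pi T}\int\|\Pi\,(H-E-i/T)^{-1}\psi\|^2\,dE. \tag{18}$$

Take a window $e_0\le e\le2e_0$ allowed by (4), and let $\bar\gamma$ be the maximum of $\gamma+\lambda^{1/2}\epsilon^2$ over it. Put $e_1=3e_0/2$ and $N=\lfloor\lambda^{-3/2}\rfloor\ll l_1$. The initial state is the nonrandom packet on inner configurations

$$(q_x,p_x)=(2N)^{-1/2}\,(1,i)\exp(i\sqrt2\lambda e_1x),\qquad 0\le x<N .$$

Let $\Pi_\sigma$ project on inner configurations with $X\ge\sqrt2\,\sigma T$. **We claim that if $T\ge l_1$ and $T\bar\gamma\to0$, then for every $\sigma>0$**

$$\liminf_{\lambda\to0}\ \mathbb E\langle\Pi_\sigma\rangle_T\ge\exp(-2\sigma). \tag{19}$$

The right side is the value for free motion $X=\sqrt2\,t$. Thus the two particles cover any distance $o(1/\bar\gamma)$ together, with probability tending to one.

We use the idea that bounded transfer matrices force spreading [14,18]. Let $\Psi$ be a slow solution at $z=E+i/T$. Let $\chi(X)$ have compact support and equal 1 on the support of $\psi$. Then

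$$(\Psi,\psi)=\big([H,\chi]\Psi,\ (H-z)^{-1}\psi\big). \tag{20}$$

Fix a large number $\Lambda$ and apply (16), starting at $-\Lambda T$, to the vectors $(1,0)$, $(0,1)$ and $(1,1)$. For each real $E$ in the window, all products of the $M_x$ within $[-\Lambda T,\Lambda T]$ are then within $o(1)$ of rotations. This holds with probability tending to one, uniformly in $E$.

Let $J(q,P)=(-P,q)$ be the generator of rotations. For complex $e$ we have $M_x=\exp(\beta_xJ)+O(K\epsilon)$, so Cauchy's estimate gives $\partial_zM_x=-J/\sqrt2+o(1)$. Since $J$ commutes with rotations, Gronwall's inequality shows that at $z=E+i/T$ the solution with $Y_0=(1,-i)/\sqrt2$ is

$$(q_x,p_x)=2^{-1/2}\exp(i\Theta_x+y)\,[(1,-i)+o(1)],\qquad y=\frac{x}{\sqrt2\,T}, \tag{21}$$

with a real phase $\Theta_x$. Its outer part has relative size $o(1)$.

On the support of $\psi$ we have $\Theta_x=-\sqrt2\lambda ex+o(1)$ in probability, because $K\epsilon N$ and $\lambda\sqrt N$ tend to zero. Integrate over $|E-E_0-2\lambda e_1|\le\Lambda/N$, and average over the event on which (21) holds. Parseval's identity gives

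$$\mathbb E\int|(\Psi,\psi)|^2dE\ge2\pi\sqrt2\,(1-C/\Lambda)-o(1). \tag{22}$$

Choose $\chi$ as a smooth function of $y$, equal to 1 near $[0,\sigma]$. By (21),

$$\|[H,\chi]\Psi\|^2=\frac{\sqrt2}T\Big[\int\chi'(y)^2\exp(2y)\,dy+o(1)\Big].$$

The contribution of $y<0$ is made arbitrarily small by cutting off far to the left. The contribution of $y>\sigma$ can be brought arbitrarily close to its infimum $2\exp(2\sigma)$. Apply the Cauchy–Schwarz inequality to (20), use (18) and (22), and let $\Lambda\to\infty$. This gives

$$2\pi\sqrt2\le2\pi\sqrt2\,\exp(2\sigma)\liminf\mathbb E\langle\Pi_\sigma\rangle_T,$$

which is (19).

The effect is also visible when both particles start on one site, $\psi=|0,0\rangle$. Suppose that for each $E$ in an interval $I$, the products of the $M_x$ on $[-3T,3T]$ are bounded by a constant with probability at least $1/2$. By Gronwall's inequality they stay bounded at $E+i/T$. In (20) take a solution with $p_0=1$, and let $\chi$ fall linearly to zero on $T+1\le|X|\le2T$. Then $\|[H,\chi]\Psi\|^2\le C/T$, and (18) gives

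$$\mathbb E\langle1_{|X|\ge T}\rangle_T\ge c\,|I|. \tag{23}$$

For the interaction of radius one, (9) and (16) allow $T=1/\epsilon^2$ and $|I|\sim\lambda$. In the cubic regime this yields

$$\mathbb E\langle X^2\rangle_T\ge c\,l_1^{11/2},$$

whereas a pair localized on the length $l_1^2$ would give $l_1^4$.

## IV. TIP DELOCALIZATION

For a binary alloy the cancellation can be exact. Let the site energies $V_x$ be independent and take two values differing by $W>0$, which need not be small. All one-particle states are exponentially localized [19]. Take the bag $|x_1-x_2|\le1$ with contact energy $\mu=U(0)-U(1)$.

**For every $W$ there is an interval of $\mu$ in which a pair started at $|0,0\rangle$ obeys**

$$\mathbb E\langle X^2\rangle_T\ge c\,T^{3/2}\qquad\text{for all large }T. \tag{24}$$

**If $W<2\sqrt2$, this interval can be taken to be a neighborhood of $\mu=0$.**

Put $\beta_x=\sqrt2\,[V_x-(E-U(1))/2]$ and $\beta'_x=\beta_x+\mu/\sqrt2$. In (7) we now have $\tilde p=p$, and $\beta'_x$ replaces $\beta_x$ in the first equation. The matrices are independent and equal to

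$$M=\begin{pmatrix}1-\beta\beta'/2&-\beta'\\ \rho\beta'&1-\beta\beta'/2\end{pmatrix},\qquad \rho=\frac\beta{\beta'}-\frac{\beta^2}4,\qquad\det M=1 .$$

Such a matrix preserves the form $\rho q^2+P^2$. Suppose that at some energy $E_c$ the two values $\beta_1,\beta_2$ give the same $\rho>0$, with $\beta'_1\beta'_2\ne0$. Then both matrices are rotations in one basis, by angles that are not multiples of $\pi$. In particular $l_c(E_c)=\infty$.

The condition $\rho_1=\rho_2$ is the following cubic equation for the energy:

$$(\beta_1+\beta_2)\,\beta'_1\beta'_2=2\sqrt2\,\mu. \tag{25}$$

At $\mu=0$ it has the simple root $\beta_1=-\beta_2$, where $\rho=1-W^2/8$. This is positive for $W<2\sqrt2$, and the root persists for small $\mu$.

For general $W$, use $\rho$ as the parameter, so that $\mu/\sqrt2=4\beta/(4\rho+\beta^2)-\beta$. Put $\xi=\beta_1\beta_2$. The two values of $\beta$ give the same $\mu$ if

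$$4(4\rho-\xi)=(4\rho+\xi)^2+8\rho W^2 .$$

The implicit function theorem gives a small solution $\xi(\rho)$ for small $\rho>0$. It is nonzero, since $\xi=0$ would require $\rho=1-W^2/2$. Together with $\beta_1-\beta_2=\sqrt2W$, it determines real nonzero $\beta_1,\beta_2$, and so $E_c$ and $\mu$, continuously in $\rho$. This $\mu$ is not constant, because (25) has at most three roots. It therefore covers an interval.

To prove (24), take $E=E_c+\omega$ and work in the basis where the matrices at $E_c$ are rotations. In the notation of Sec. II, the $r_x=O(\omega)$ are now independent. Also $u_{x+1}=t_xu_x+O(\omega)$, with independent phases $t_x\ne1$, so that $\mathbb Et\neq1$. Summing this recursion gives

$$(1-\mathbb Et)\sum_{x<L}u_x=\sum_{x<L}(t_x-\mathbb Et)u_x+O(1+|\omega|L).$$

The exact relation for $\zeta_{x+1}/\zeta_x$ gives

$$\ln|\zeta_L/\zeta_0|={\rm Re}\Big[\sum_{x<L}(r_x-\mathbb Er)u_x+\mathbb Er\sum_{x<L}u_x\Big]+O(\omega^2L).$$

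Both centered sums are martingales. So the maximum of $\big|\ln|\zeta_x/\zeta_0|\big|$ over $x\le L$ has root mean square $O(|\omega|\sqrt L+\omega^2L)$. Hence (23) applies with $|I|=T^{-1/2}$, which proves (24). The exponent $3/2$ is that of the random dimer model [13], and this last estimate follows the scheme of [14].

## V. OTHER MODELS

The cubic law needs a strong interaction, but an exponent above two does not. **Fix any $U_*>0$ and any $0<\nu<a$. There is an interaction with $0\le U(r)\le U_*$ and radius $l_1^\nu$ for which (19) holds with**

$$T=l_1^{\,2+\nu/5}. \tag{26}$$

The wall of the bag is replaced by a Bragg mirror in the relative coordinate. Put $\delta=l_1^{-\nu/2}$, and first take the infinite profile

$$U(0)=U(1)=\delta,\qquad U(2)=U(4)=\dots=U_*,\qquad U(3)=U(5)=\dots=0 .$$

Hopping changes the parity of the separation. At $\lambda=0$, the operator $H_{\rm out}-E_0$ therefore has diagonal blocks $U'=U_*-\delta$ and $-\delta$, with all hopping in the off-diagonal blocks. It has no spectrum in $(-\delta,U')$, so $\Delta\ge\delta$.

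The Schur complement on even separations is positive, so $\hat g>0$. Periodicity of the profile gives $1/\hat g=U'+\tau^2/(\delta+\tau^2\hat g)$, which is $U'\tau^2\hat g^2+U'\delta\,\hat g=\delta$. Thus

$$0<\hat g(\theta)\le\min\Big(\frac1{U'},\ \frac{\sqrt{\delta/U'}}{\tau}\Big).$$

Integrating over $\theta$, we find, with constants depending on $U_*$,

$$\sum_xg_x^2\le C\sqrt\delta,\qquad g_0\le C\sqrt\delta\,\ln(1/\delta),\qquad \bar g=1/U' .$$

In the window $e_0=\delta^{1/4}$, formula (6) now gives $\bar\gamma\le C\lambda^4\sqrt\delta\,\ln^2(1/\delta)$. The time (26) is $T=l_1^2\delta^{-2/5}$, so $T\bar\gamma\to0$ and (19) holds.

Finally, set $U(r)=0$ for $r>\delta^{-2}=l_1^\nu$ and keep the same $\Psi$ in (20). Since $\Psi$ decays as $\exp(-c\delta r)$, this adds to (20) a term of at most $T^C\exp(-c/\delta)$. That is smaller than any power of $\lambda$, so (19) holds for the interaction of finite radius.

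The attractive case follows by multiplying the wave function by $(-1)^{x_1+x_2}$ and reversing the signs of $H$ and $v$.

## VI. CONCLUSIONS

The length $l_1^2$ is not a limit for coherent propagation of two particles in a chain. An interaction of radius one gives $l_c\sim l_1^3$, with the exact prefactor and the crossover to $U^2l_1^2$ contained in (6). A weak interaction whose radius is a small power of $l_1$ also exceeds the quadratic law. With hard walls and binary disorder, pairs are delocalized in $d=1$ while all one-particle states remain localized.

These results concern bound pairs in a narrow energy window, and the complete delocalization requires infinite walls. They neither prove nor disprove (1) for a purely on-site interaction. It also remains open whether some translation invariant interaction gives two particles an exponent larger than three when the disorder has a continuous distribution.

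**INTERACTIONS ET LOCALISATION : DEUX PARTICULES AU-DELÀ DE LA LOI QUADRATIQUE**

*Pour une interaction forte de portée un et un désordre faible non corrélé, nous démontrons que la longueur de localisation d'une paire croît comme $l_1^3$ dans une fenêtre d'énergie. Une interaction arbitrairement faible, de forme convenable, donne aussi un exposant supérieur à deux. Dans un alliage binaire, une paire confinée par des parois rigides est délocalisée dès la dimension un.*
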